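\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Energy transfer and escape probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that two planar random walks with internal states, which exchange energy when they meet, have a mixture of Gaussian laws as their diffusive limit. The model and the theorem are due to Pajor-Gyulai and Sz\'asz. Their statement needs a correction: in general the mixing measure is the stationary law of the speeds multiplied by an escape weight. We prove the corrected formula, and obtain the original one in exactly those cases where it is true.
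\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf Note:} RWwIS abbreviates Random Walk with Internal States. All references to \cite{PS} are to its arXiv version.

\section{Introduction}

Two interacting particles may or may not become independent on the diffusive scale. For elastic point particles on the line the answer depends on their initial distance (cf.\ \cite{Sz80}). For two disks in a planar Lorentz gas, Pajor-Gyulai and Sz\'asz \cite{PS} pointed out another source of dependence. Collisions of the disks are rare, but each one redistributes the energy, and a single collision-free stretch fills almost all of a long time interval. The diffusion coefficients should therefore remain random in the limit. They modelled the disks by two RWwIS. Their Theorem 1 states that the limit law is a mixture of Gaussians, taken with respect to the stationary law $\rho_s$ of the successive speeds.

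The only earlier proof we know is theirs. It cuts the trajectory at the last collision before time $t$. To control that collision it uses a local limit theorem with remainder, the tail of the return time (cf.\ \cite{N11}), and renewal theory with infinite means, based on Tauberian theorems (cf.\ \cite{PSa}). The last collision is not a stopping time, so a limit theorem for walks conditioned not to meet is needed as well (cf.\ \cite{PSb}).

We keep their picture of one dominant stretch, but {\it we cut the trajectory when the distance of the particles first reaches $\sqrt t/\log^2t$}. This is a stopping time of size $o(t)$, and with high probability no collision follows it before $t$. The law of the speed at this moment comes from the law of large numbers and a summation by parts. None of the four tools above is needed.

The proof also shows that {\it Theorem 1 of \cite{PS} is false in the generality in which it is stated}. A collision that gives the particles a better chance to escape is more likely to start the dominant stretch. Hence $\rho_s$ must be multiplied by a weight $w$, which can be nonconstant even for simple random walks (see \ref{example}). We prove the weighted formula, and show that the formula of \cite{PS} holds if and only if $w$ is a positive constant. The argument of \cite{PS} uses this constancy tacitly.

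Our tools are classical: the martingale approximation of Gordin \cite{G69}, perturbed test functions as in \cite{PSV77}, and logarithmic Lyapunov functions in the manner of Lamperti (see \cite{MPW17}). The weight is built from an analogue of the potential kernel of a planar random walk (see \cite{S76}). In one dimension, Pavlyukevich and Pilipenko \cite{PP23} found a similar weighting of a stationary law in the ray probabilities of a limiting Walsh Brownian motion.

Section 2 contains the model, the results and three lemmas on non-interacting walkers. The lemmas are proved in Section 3 and the limit theorem in Section 4. Remarks follow in Section 5. The appendix, which the limit theorem does not use, treats the question of when the weight drops out.

\section{The model. Main results. Methods}

\subsection{The model}

We recall the model of \cite{PS}. Let $S=\R/\Z$. For $z\in\Z^2$ with $|z|=1$, let $P_z(u,du')$ be substochastic kernels on $S$ whose sum $Q$ is stochastic. A {\it step} of a RWwIS with internal state $u$ displaces it by $z$ and changes its internal state to $u'$, where $(z,u')$ has law $P_z(u,du')$.

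The two-particle process is $J_t=(\eta^1_t,\varepsilon^1_t,\eta^2_t,\varepsilon^2_t,\Lambda_t)$, with positions $\eta^i_t\in\Z^2$, internal states $\varepsilon^i_t\in S$ and speed parameter $\Lambda_t\in(0,1)$. (For zero speeds see Section \ref{remarks}.) When $\Lambda_t=\lambda$, put
\[
\lambda_1=\lambda,\qquad\lambda_2=\sqrt{1-\lambda^2},\qquad\tilde\lambda=\lambda_1+\lambda_2\in[1,\sqrt2].
\]
At different sites the walkers step independently, at rates $\lambda_1$ and $\lambda_2$. At a common site they wait an exponential time of rate $\tilde\lambda$ and then {\it collide}. The collision draws displacements $z^1,z^2\in\Z^2$ with $|z^i|\le1$, new internal states and a new speed $\lambda'$. Their joint law depends on $\lambda$ only. We write $g(\lambda,\cdot)$ for the law of $\lambda'$.

\subsection{Main results}

\subsubsection{Conditions and notation}

The conditions are those of \cite{PS}.
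{\it
\begin{enumerate}
\item[(i)] (Spectral gap) $Q$ has a stationary law $\rho$, and there is $\theta<1$ with $\|Q^nf-\rho(f)\|_\infty\le C\theta^n\|f\|_\infty$ for all bounded measurable $f$.
\item[(ii)] (No drift) The mean step $b(u)=\sum_zzP_z(u,S)$ has $\rho(b)=0$.
\item[(iii)] (Nonsingular covariance) Put $\chi=\sum_{n\ge0}Q^nb$. For a step $(z,u')$ made from a $\rho$-distributed state, the matrix
\[
\sigma=\E\left[zz^T+z\chi(u')^T+\chi(u')z^T\right]
\]
is positive definite.
\item[(iv)] (Ergodicity) The kernel $g$ is Harris recurrent with stationary probability $\rho_s$. That is, from every starting point, each set of positive $\rho_s$-measure is a.s.\ visited infinitely often.
\end{enumerate}}
\noindent As $\chi=-(Q-I)^{-1}b$, this $\sigma$ is the asymptotic covariance of \cite{PS}.

The {\it relative state} of the pair is $y=(x,u^1,u^2,\lambda)$, where $x=\eta^1-\eta^2$. We write $|y|=|x|$. The {\it free pair} consists of two independent RWwIS with fixed rates $\lambda_1,\lambda_2$ and no collisions. Its relative state is $Z_t$, and its law when $Z_0=y$ is $\Prob_y$. Set
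\[
\tau=\inf\{t\ge0:|Z_t|=0\},\qquad\tau_R=\tau\wedge\inf\{t\ge0:|Z_t|\ge R\},
\]
\[
p_R(y)=\Prob_y(\tau_R<\tau),\qquad h(y)=\lim_{R\to\infty}p_R(y)\log R.
\]
Lemma \ref{escape} shows that the limit exists and is finite.

Let $K(\lambda,\cdot)$ be the law of the relative state just after a collision with incoming speed $\lambda$, and let $\mu=\int K(\lambda,\cdot)\,\rho_s(d\lambda)$. The speed marginal of $\mu$ is $\rho_s$. The {\it escape weight} is the conditional mean of $h$ given the outgoing speed:
\[
w(\lambda)=\mu(h\mid\lambda),\qquad\bar w=\int w\,d\rho_s=\mu(h).
\]
Finally, put
\[
J^*_t=\Big(\frac{\eta^1_t}{\sqrt t},\varepsilon^1_t,\frac{\eta^2_t}{\sqrt t},\varepsilon^2_t\Big),\qquad
G_\lambda=\mathcal N(0,\lambda_1\sigma)\otimes\rho\otimes\mathcal N(0,\lambda_2\sigma)\otimes\rho.
\]

\subsubsection{The limit law}

\begin{theorem}\label{main}
Assume (i)--(iv) and $0<\bar w<\infty$, and let $d\nu=w\,d\rho_s/\bar w$. For every initial distribution, the law of $J^*_t$ converges weakly on $(\R^2\times S)^2$ to $\int G_\lambda\,\nu(d\lambda)$. With respect to $dx_1\,\rho(du_1)\,dx_2\,\rho(du_2)$, the limit has the density
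\[
\frac1{(2\pi)^2\det\sigma}\int_0^1\frac1{\lambda\sqrt{1-\lambda^2}}
\exp\Big(-\frac{x_1^T\sigma^{-1}x_1}{2\lambda}-\frac{x_2^T\sigma^{-1}x_2}{2\sqrt{1-\lambda^2}}\Big)\,\nu(d\lambda).
\]
\end{theorem}

Theorem 1 of \cite{PS} asserts this formula with $\rho_s$ in place of $\nu$. The next result shows that the assumption on $\bar w$ loses nothing, and that Theorem \ref{main} contains their formula whenever it is true.

\begin{theorem}\label{when}
Assume (i)--(iv).
\begin{enumerate}
\item[(a)] If $\bar w$ is $0$ or $\infty$, no weak limit point of $J^*_t$ has a density. The law of $J^*_t$ converges to $\int G_\lambda\,\rho_s(d\lambda)$ if and only if $w$ is $\rho_s$-a.e.\ equal to a positive constant.
\item[(b)] The weight is a positive constant for the following collision rule. Draw $\lambda'$ from $g$, draw both internal states independently from $\rho$, and let one walker make a step, the $i$-th being chosen with probability $\lambda'_i/\tilde\lambda'$.
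\end{enumerate}
\end{theorem}

The rule in (b) is the two-particle form of the averaging over $\rho$ in Remark 2 of \cite{PS}.

\subsubsection{The weight cannot be omitted}\label{example}

Let $\rho$ be uniform and $P_z(u,\cdot)=\rho/4$, so that the walkers are simple random walks. At a collision, draw $\lambda'$ and the internal states uniformly and independently. Take $z^1=(1,0)$. Take $z^2=(0,-1)$ if $\lambda'<1/2$, and $z^2=(-1,0)$ otherwise. Then (i)--(iv) hold, and $\rho_s$ is uniform.

The potential kernel $a$ of simple random walk vanishes at $0$, is harmonic elsewhere, and satisfies (\cite[\S\S12, 15]{S76})
\[
a(x)=\tfrac2\pi\log|x|+O(1),\qquad a(1,1)=\tfrac4\pi,\qquad a(2,0)=4-\tfrac8\pi.
\]
Optional stopping at $\tau_R$ gives $h(y)=\frac\pi2a(x)$. Thus $w=2$ on $(0,\frac12)$ and $w=2\pi-4$ on $[\frac12,1)$. So $\nu$ gives $(0,\frac12)$ the mass $1/(\pi-1)$, while $\rho_s$ gives it $1/2$.

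\subsection{Methods}

\subsubsection{Two textbook facts}

\begin{Fact}[{\cite[Theorem 7.1.4]{EK86}}]\label{fclt}
Let $M^n$ be square integrable martingales in $\R^2$, starting at $0$, with jumps bounded by constants that tend to $0$. Suppose that their predictable covariations are continuous and that $\langle M^n\rangle_s\to s\sigma$ in probability for each $s$. Then $M^n$ converges weakly to Brownian motion with covariance $\sigma$.
\end{Fact}

\begin{Fact}[{\cite[Theorem 17.1.7]{MT93}}]\label{lln}
Let $(Y_n)$ be Harris recurrent with stationary probability $\mu$, and let $f$ be real valued and $\mu$-integrable. Then $n^{-1}\sum_{k<n}f(Y_k)\to\mu(f)$ a.s., for every initial law.
\end{Fact}

By truncation, Fact \ref{lln} also holds when $f\ge0$ and $\mu(f)=\infty$.

\subsubsection{Estimates for free walkers}

Constants $C$, and those implicit in $O(\cdot)$, depend only on the kernels $P_z$. The generator of $Z_t$ is $L=\lambda_1L_1+\lambda_2L_2$, where $L_if$ is the mean change of $f$ in one step of walker $i$.

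\begin{lemma}\label{clt}
Start a RWwIS $(\eta_t,\varepsilon_t)$ of rate $1$ from $(0,u)$. As $t\to\infty$, uniformly in $u$, the path $(\eta_{st}/\sqrt t)_{s\le1}$ converges weakly to Brownian motion with covariance $\sigma$, and $(\eta_t/\sqrt t,\varepsilon_t)\Rightarrow\mathcal N(0,\sigma)\otimes\rho$. For every integrable stopping time $T$ of the free pair,
\begin{equation}\label{moment}
\E_y|\eta^i_T-\eta^i_0|\le C\big(1+\sqrt{\lambda_i\E_yT}\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lyap}
There are a radius $r$ and functions $U$, $V\ge0$, $W\ge0$, all independent of $\lambda$, such that $U=O(1+|y|^2)$, both $V$ and $W$ are $\log(1+|y|)+O(1)$, and
\[
LU\ge1,\qquad LV\ge0,\qquad V=0\text{ for }|y|\le r,\qquad LW\le0\text{ for }|y|>r.
\]
\end{lemma}

\begin{lemma}\label{escape}
Let $R,t\ge2$.
\begin{enumerate}
\item[(a)] $\E_y\tau_R\le CR^2$.
\item[(b)] There are functions $h_R\ge0$, nondecreasing in $R$, such that $h_R(y)=p_R(y)(\log R+O(1))$ for $|y|\le R$. Hence $h$ exists and $h_R\uparrow h$.
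\item[(c)] If $1\le|y|\le\sqrt t$, then $\Prob_y(\tau>t)\ge(\log|y|-C)/\log\sqrt t$.
\item[(d)] The function $h$ is bounded when $|y|$ is bounded and $\lambda$ lies in a compact subset of $(0,1)$. In particular $p_R(y)\to0$, and $\tau<\infty$ a.s.
\end{enumerate}
\end{lemma}

\subsubsection{Plan of the proof of Theorem \ref{main}}

Let $T$ be the first time at which the distance of the walkers is at least $R$.
\begin{enumerate}
\item Given all post-collision states, the attempts to reach distance $R$ are independent, with success probabilities about $h/\log R$. So the first success has a speed law close to $\nu$ and takes of order $\log R$ attempts.
\item For $R\approx\sqrt t/\log^2t$, the time and the displacement used up before $T$ are negligible.
\item Between $T$ and $t$ the walkers are, with high probability, a free pair.
\end{enumerate}

\section{Proof of the estimates for free walkers}

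By (i) and (ii), $\chi$ is bounded and $\chi-Q\chi=b$. So for a step $(z,u')$ made from $u$, the bounded vector
\[
\zeta=z+\chi(u')-\chi(u)
\]
has mean zero. Let $\Gamma(u)$ be its covariance matrix. If $u$ has law $\rho$, then so has $u'$, and therefore
\[
\rho(\Gamma)=\E\big[(z+\chi(u'))(z+\chi(u'))^T\big]-\E\big[\chi(u)\chi(u)^T\big]=\sigma.
\]
Hence the matrix function $\psi=\sum_{n\ge0}Q^n(\Gamma-\sigma)$ is bounded, and
\begin{equation}\label{poisson}
\Gamma+Q\psi-\psi=\sigma.
\end{equation}

\begin{proof}[Proof of Lemma \ref{clt}]
For a walker of rate $\lambda_i$, the process $\eta_t+\chi(\varepsilon_t)$ is a martingale with bounded jumps and predictable covariation $\lambda_i\int_0^t\Gamma(\varepsilon_s)\,ds$. This gives \eqref{moment}.

At rate $1$ the internal state has the semigroup $e^{s(Q-I)}$, and (i) yields
\begin{equation}\label{mixing}
\|e^{s(Q-I)}f-\rho(f)\|_\infty\le Ce^{-(1-\theta)s}\|f\|_\infty.
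\end{equation}
Hence $\int_0^t(\Gamma(\varepsilon_s)-\sigma)\,ds$ has second moment $O(t)$. Fact \ref{fclt} now applies along any sequence of starting states, and gives the uniform convergence to Brownian motion. By \eqref{moment}, replacing $\eta_t$ with $\eta_{t-\sqrt t}$ changes $\eta_t/\sqrt t$ by $O(t^{-1/4})$ in mean. By \eqref{mixing}, the law of $\varepsilon_t$ given the path up to time $t-\sqrt t$ tends to $\rho$ uniformly. The joint limit follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lyap}]
Put $m=x+\chi(u^1)-\chi(u^2)$. For a smooth $f$ on $\R^2$, with Hessian $f''$, define
\[
f^\sharp(y)=f(m)+\tfrac12\tr\big[(\psi(u^1)+\psi(u^2))f''(m)\big].
\]
A step of walker $i$ changes $m$ by $\pm\zeta$. Expand $f$ to second order around $m$. The linear term has mean zero, and the terms containing $f''(m)$ add up to $\frac12\tr[(\Gamma+Q\psi-\psi)(u^i)f''(m)]$. By \eqref{poisson},
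\begin{equation}\label{taylor}
L_if^\sharp=\tfrac12\tr[\sigma f''(m)]+O\Big(\sup_{|m'-m|\le C}|f'''(m')|\Big).
\end{equation}
Here $\tr[\sigma f'']$ is the Laplacian of $f$ in the variable $\sigma^{-1/2}m$. Write $\|m\|=|\sigma^{-1/2}m|$. For $f(m)=\|m\|^2$ we get $L_if^\sharp=2$, so we take $U=f^\sharp$.

Next let $f_\pm$ be smooth even functions equal to $\log\|m\|\pm\|m\|^{-1/2}$ for $\|m\|\ge1$. Then $f^\sharp_\pm=\log(1+|y|)+O(1)$. For large $|y|$, \eqref{taylor} reads
\begin{equation}\label{drift}
L_if_\pm^\sharp=\pm\tfrac18\|m\|^{-5/2}+O(\|m\|^{-3}).
\end{equation}
Choose $r$ so that $\pm L_if^\sharp_\pm\ge0$ for $|y|>r$, and set
\[
V=\Big(f_+^\sharp-\sup_{|y|\le r}f_+^\sharp\Big)^+,\qquad W=f_-^\sharp-\inf f_-^\sharp.
\]
Where $V=0$ we have $LV\ge0$, because $V\ge0$. Where $V>0$ we have $|y|>r$, so $LV\ge Lf_+^\sharp\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{escape}]
(a) We may assume $|y|<R$. Then $|Z|\le R+1$ up to time $\tau_R$, and Dynkin's formula for $U$ gives $\E_y(\tau_R\wedge s)\le CR^2$ for all $s$.

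(b) Put $h_R(y)=\E_yV(Z_{\tau_R})$. This is nondecreasing in $R$, since $V(Z_t)$ is a submartingale. For $|y|\le R$, the variable $V(Z_{\tau_R})$ is $\log R+O(1)$ on $\{\tau_R<\tau\}$ and $0$ otherwise.

(c) We have $V(Z_t)\le\log\sqrt t+|Z_t|/\sqrt t+C$, and $\E_y|Z_t|\le C\sqrt t$ by \eqref{moment}. Stopping the submartingale at $t\wedge\tau$ gives
\[
\log|y|-C\le V(y)\le\E_y[V(Z_t);\tau>t]\le\Prob_y(\tau>t)\log\sqrt t+C.
\]

(d) Fix any $r_1\ge r$. We first show that walkers within distance $r_1$ have a fair chance to meet soon.

Take two continuous paths $[0,1]\to\R^2$ starting at the origin. Let the first end by running along the segment from $(-1,0)$ to $(1,0)$, and the second along the segment from $(0,-1)$ to $(0,1)$. Brownian motion has a positive probability of lying in any given uniform neighbourhood of either path. Start two independent walkers of rate $1$ within distance $r_1$ of the origin. By Lemma \ref{clt}, for a fixed large $t$ their rescaled trajectories stay within $1/4$ of the two paths with a probability that is bounded below, whatever the starting states. In that event the trajectories cross, and nearest neighbour paths in $\Z^2$ that cross share a site.

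The number of steps made by time $t$ is Poisson. So there are $n$ and $c>0$, depending on $r_1$ but not on the starting states, such that the first $n$ steps of the two walkers trace paths with a common site with probability at least $c$. In the free pair, each jump is made by walker $i$ with probability $\lambda_i/\tilde\lambda$, independently of the paths. Let walker 1 go to the common site first, and walker 2 next. We conclude that from $|y|\le r_1$ the pair meets within $2n$ jumps with probability at least
\[
\delta=c\,(\lambda_1\lambda_2/2)^n.
\]

Fix $\lambda$, let $R$ be large, and put $s=\sup_{|y|\le r_1}p_R(y)$. Until the distance is at most $r_1$, $W(Z_t)$ is a nonnegative supermartingale. So from $|y|\le r_1+2n$, the probability of reaching distance $R$ before that happens is at most $C_1/\log R$, with $C_1$ independent of $\lambda$ and $R$. Thus $p_R(y)\le s+C_1/\log R$ for these $y$. The Markov property after $2n$ jumps gives
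\[
s\le(1-\delta)(s+C_1/\log R).
\]
Hence $h(y)\le C_1/\delta$ for $|y|\le r_1$. Finally, by (a), $\Prob_y(\tau=\infty)\le p_R(y)\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By bounded convergence we may fix the initial state. Let $Y_0$ be the initial relative state and $Y_n$ the relative state just after the $n$-th collision. By Lemma \ref{escape}(d), all of these are defined. Call the motion from $Y_n$ up to the next collision the $n$-th {\it flight}. It is a free pair run until $\tau$, followed by a waiting time of mean at most $1$.

The speed is constant during a flight, and a collision depends only on the speed. So $Y_{n+1}$ is drawn from $K(\lambda,\cdot)$, where $\lambda$ is the speed of $Y_n$, regardless of the course of the flights so far. This has two consequences.

First, {\it given the whole sequence $\mathbf Y=(Y_n)$, the flights are independent, and the $n$-th is an unconditioned flight from $Y_n$}. (Positions within a flight are measured from its starting point.)

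Second, $(Y_n)_{n\ge1}$ is a Markov chain with stationary law $\mu$, and it is Harris recurrent. Indeed, if $\mu(B)>0$, then $K(\cdot,B)$ is bounded away from $0$ on a set of positive $\rho_s$-measure. By (iv) the speeds visit that set infinitely often, so $(Y_n)$ visits $B$ infinitely often. Thus Fact \ref{lln} applies.

\medskip
\noindent{\bf Step 1: the speed at the time of escape.} For an integer $R>\max(2,|Y_0|)$, let $T$ be the first time at which $|\eta^1-\eta^2|\ge R$. Given $\mathbf Y$, the flights before the $n$-th all fail to reach this distance with probability
\[
q_n=\prod_{k<n}\big(1-p_R(Y_k)\big),
\]
and $T$ falls in the $n$-th flight with probability $q_np_R(Y_n)$. Since $p_R$ is nonincreasing in $R$, it is positive wherever $h$ is. So $\bar w>0$ gives $\mu(p_R)>0$, and by Fact \ref{lln} the sequence $q_n$ a.s.\ decays exponentially. In particular $T<\infty$ and $1\le N_R:=\sum_{n\ge0}q_n<\infty$.

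For a finite measurable $f\ge0$, summation by parts gives
\[
\langle f\rangle_R:=\frac1{N_R}\sum_{n\ge0}q_nf(Y_n)
=\sum_{n\ge1}\frac{n(q_{n-1}-q_n)}{N_R}\cdot\frac1n\sum_{k<n}f(Y_k).
\]
The coefficients on the right are nonnegative and sum to $1$. The $n$-th is at most $np_R(Y_{n-1})$, which tends to $0$ as $R\to\infty$. Hence Fact \ref{lln} yields $\langle f\rangle_R\to\mu(f)$ a.s.

Let $A\subset(0,1)$ be a Borel set, and let $\one_A$ indicate that the speed lies in $A$. For $R\ge R_0$ we have $h_{R_0}\le h_R\le h$. Letting $R\to\infty$ and then $R_0\to\infty$, we get $\langle h_R\one_A\rangle_R\to\mu(h\one_A)$ a.s. By Lemma \ref{escape}(b) this says
\begin{equation}\label{key}
\frac{\log R}{N_R}\,\Prob(\Lambda_T\in A\mid\mathbf Y)=\langle p_R\one_A\rangle_R\log R\longrightarrow\int_Aw\,d\rho_s\qquad\text{a.s.}
\end{equation}
The choice $A=(0,1)$ gives $N_R/\log R\to1/\bar w$ a.s. Inserting this into \eqref{key} and taking expectations, we obtain
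\begin{equation}\label{speed}
\Prob(\Lambda_T\in A)\to\nu(A).
\end{equation}

\medskip
\noindent{\bf Step 2: before the escape.} Consider a flight stopped when it reaches distance $R$. By Lemma \ref{escape}(a) and \eqref{moment}, its mean duration is at most $CR^2$, and it moves each walker by at most $CR$ in mean, the closing collision included. The $n$-th flight contributes to $T$ only if the earlier ones have failed. By conditional independence,
\[
\E[T\mid\mathbf Y]\le CR^2N_R,\qquad\E\big[|\eta^i_T-\eta^i_0|\bigm|\mathbf Y\big]\le CRN_R.
\]
Now choose $R=\lfloor\sqrt t/\log^2t\rfloor$. Since $N_R/\log R$ has a finite limit, it follows that
\begin{equation}\label{small}
T/t\to0\quad\text{and}\quad\eta^i_T/\sqrt t\to0\qquad\text{in probability.}
\end{equation}

\medskip
\noindent{\bf Step 3: after the escape.} Let $\hat J$ be the process $J$ with the collisions switched off from time $T$ on. The two can be taken to agree until the first meeting after $T$. At time $T$ the distance lies in $[R,R+1]$, so Lemma \ref{escape}(c) gives
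\[
\Prob(\hat J_t\ne J_t)\le1-\frac{\log R-C}{\log\sqrt t}\longrightarrow0.
\]
Condition on the history $\mathcal F_T$ up to $T$, with $T<t$ and $\Lambda_T=\lambda$. On $[T,t]$ the walkers of $\hat J$ move as independent RWwIS of rate $1$ run for the times $\lambda_i(t-T)$. Let $F$ be bounded and Lipschitz, and rescale $\hat J$ as we did $J$. By Lemma \ref{clt}, the difference
\[
\E[F(\hat J^*_t)\mid\mathcal F_T]-G_{\Lambda_T}(F)
\]
is uniformly small when $\Lambda_T$ lies in a fixed compact subset of $(0,1)$, $t$ is large, and $T/t$ and $\eta^i_T/\sqrt t$ are small. By \eqref{speed} and \eqref{small}, the difference therefore tends to $0$ in probability. Using \eqref{speed} once more,
\[
\E F(J^*_t)=\E\,G_{\Lambda_T}(F)+o(1)\longrightarrow\int G_\lambda(F)\,\nu(d\lambda).
\]
Writing out the two Gaussian densities gives the stated formula. \qed

\section{Remarks}\label{remarks}

\begin{enumerate}
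\item {\it Where the weight is lost in \cite{PS}.} With $R$ as in Step 2, parts (a) and (c) of Lemma \ref{escape} give, for bounded $|y|$,
\[
(1-o(1))\,p_R(y)\le\Prob_y(\tau>t)\le p_R(y)+CR^2/t.
\]
Hence $\Prob_y(\tau>t)\log t\to2h(y)$. Under $\mu$, the time from a collision with outgoing speed $\lambda$ to the next meeting thus has the tail $(2w(\lambda)+o(1))/\log t$. Section 4 of \cite{PS} applies a renewal theorem in which these times are rescalings of a single law with slowly varying tail. Rescaling does not change the asymptotics of such a tail, so this presupposes that $w$ is a positive constant.

\item {\it Bounded weights and zero speeds.} We made no arithmetic assumption on the RWwIS. Suppose now that a single walker can reach any given site within a bounded number of steps, with a probability bounded below uniformly in its internal state. This holds whenever the local limit theorem used in \cite{PS} does. In the proof of Lemma \ref{escape}(d) we may then let the faster walker make all the jumps, so that $\delta$ does not depend on $\lambda$. Consequently $w$ is bounded, and $\bar w<\infty$ is automatic. The proof of Theorem \ref{main} then also covers speeds in $[0,1]$, provided $\rho_s(\{0,1\})=0$. This proviso is needed for the density formula of \cite{PS} to make sense.
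\end{enumerate}

\appendix
\section{Proof of Theorem \ref{when}}

\subsection{Necessity of the conditions}

Let $\bar w=0$. By Lemma \ref{escape}(b) there is an $R$ with $p_R=0$ $\mu$-a.e. By stationarity, from $\mu$-a.e.\ state the chain $(Y_n)$ a.s.\ stays in $\{p_R=0\}$ forever. By Harris recurrence it reaches such a state from every start. So $|\eta^1_t-\eta^2_t|$ is a.s.\ bounded, and every limit point of $J_t^*$ is carried by $\{x_1=x_2\}$.

Let $\bar w=\infty$. The proof of \eqref{key} used only $\bar w>0$, and now it gives $N_R/\log R\to0$. So \eqref{small} and the coupling of Step 3 remain valid. For compact $A\subset(0,1)$ the limit in \eqref{key} is finite by Lemma \ref{escape}(d), whence $\Prob(\Lambda_T\in A)\to0$. The smaller of the two speeds at time $T$ therefore tends to $0$ in probability. By \eqref{moment}, every limit point is carried by $\{x_1=0\}\cup\{x_2=0\}$.

In the remaining case Theorem \ref{main} applies. The $x_1$-marginal of the limit has characteristic function $\xi\mapsto\int e^{-\lambda\xi^T\sigma\xi/2}\,\nu(d\lambda)$. This is a Laplace transform, so it determines $\nu$. Finally, $\nu=\rho_s$ if and only if $w$ is a.e.\ constant. This proves (a).

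\subsection{Departure by a free step}

Fix $\lambda$. The jump chain $(X_k)$ of $Z$, regarded on $\Z^2\times S^2$, has the kernel $\Pi=I+L/\tilde\lambda$. It preserves the measure $\mm=\text{counting}\otimes\rho\otimes\rho$. Let $D=\{x=0\}$, start the chain from the probability measure $\mm|_D$, and let $\kappa\ge1$ be its first return to $D$. Under the rule in (b), $w(\lambda)=\E h(X_1)$.

We use Kac's cycle formula
\begin{equation}\label{kac}
\E\sum_{k<\kappa}f(X_k)=\mm(f),
\end{equation}
and recall its proof. Call the left side $\mm'(f)$. Iterating $\mm=\mm|_D+(\mm\Pi)|_{D^c}$ gives $\mm'\le\mm$. The law of $X_\kappa$ is $(\mm'\Pi)|_D\le\mm|_D$. Both sides have mass $1$, so they are equal, and $\mm'$ is invariant. The invariant measure $\mm-\mm'$ vanishes on $D$, which is reached from every state. Hence it is zero.

Let $H=W\one_{D^c}$. By \eqref{drift}, each $L_iH$ is $\mm$-integrable. The map $(x,u^1,u^2)\mapsto(-x,u^2,u^1)$ preserves $H$ and $\mm$, and exchanges $L_1$ with $L_2$. So $\mm(L_1H)=\mm(L_2H)=:\gamma$, a number that does not depend on $\lambda$. Let $\kappa_R\le\kappa$ be the first $k\ge1$ with $|X_k|=0$ or $|X_k|\ge R$. It has finite mean by \eqref{kac}, and Dynkin's formula gives
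\[
\E H(X_{\kappa_R})=\frac1{\tilde\lambda}\,\E\sum_{k<\kappa_R}LH(X_k).
\]
By Lemma \ref{escape}(b), the left side is $(1+o(1))\,\E h_R(X_1)$, which tends to $w(\lambda)$. By \eqref{kac} and dominated convergence, the right side tends to $\mm(LH)/\tilde\lambda=\gamma$. Thus $w\equiv\gamma$. If $\gamma$ were $0$, then $p_R(X_1)=0$ a.s.\ for some $R$, and \eqref{kac} would give $\mm(|x|\ge R)=0$, which is false. This proves (b). \qed

\end{document}
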